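# Long-time dynamics and tricritical aging of the spherical frustrated Blume-Emery-Griffiths model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time Langevin dynamics of the spherical frustrated Blume-Emery-Griffiths model for every particle-particle coupling $K$, chemical potential, nonzero temperature and nonzero initial density. An analytical solution was previously available only for $K=0$, where the equations are linear. We prove that the density always converges and that exactly five asymptotic regimes occur. Two are new. At the tricritical point with $0<K<1$ the aging exponent varies continuously with $K$, and the limiting fluctuation-dissipation ratio takes every value between $1/2$ and $1$. At $K=1$ there is sub-aging, with relaxation time $(12t')^{2/3}$ at waiting time $t'$. We also prove that the dynamical glass transition occurs at a single threshold, which in the first-order region lies strictly beyond the spin glass spinodal.

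## I. Introduction

Spherical spin glasses with pair interactions are among the few systems whose aging can be computed exactly [1–3], because the spherical constraint leads to a linear integral equation. After a quench below the critical temperature, the fluctuation-dissipation ratio vanishes in the aging regime. After a critical quench it has a nonzero limit $X_\infty$, which is regarded as universal [4,5]. When the spectrum of the couplings has a square-root edge, $X_\infty=1/3$ [4].

To bring a particle density into this framework, Caiazzo, Coniglio and Nicodemi [6] introduced a spherical version of the frustrated Blume-Emery-Griffiths (BEG) model,

$$H=-\sum_{i<j}J_{ij}s_in_is_jn_j-\frac KN\sum_{i<j}n_in_j-\mu\sum_in_i ,\tag{1}$$

and solved it for $K=0$. In a later letter [7], the work closest to ours, they obtained the statics for $K>0$, which has a tricritical point, and derived the dynamical equations. These are nonlinear, and the Laplace transform no longer solves them. In [7] the paramagnetic and glassy asymptotic forms were checked as fixed points, and a dynamical threshold depending on the initial density was found numerically. Convergence and uniqueness of the threshold were not proved, and the quench to the tricritical point was not treated. Related studies concern interactions among more than two spins [8], soft confining potentials [9] and nonreciprocal couplings [10]. To our knowledge these questions have remained open.

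Here we answer them without assuming any asymptotic form. The main result concerns the tricritical point. For $0<K<1$ the correlation function decays at fixed waiting time as $t^{-(3+a)/2+o(1)}$, and $X_\infty=(1+a)/(2+a)$, where $a$ is the unique positive root of

$$a=r^3\left[\frac{\Gamma(a+1)}{\Gamma(a+1/2)}\right]^2,\qquad r=\frac{\sqrt{1+8K}-1}{2}.\tag{2}$$

Here $\Gamma$ is Euler's function. The exponent $a$ runs from $0$ to $\infty$ and does not depend on the initial density. At $K=1$ simple aging gives way to sub-aging, and for $K>1$ the tricritical state is never reached.

A static analogue is the line of fixed points of the three-dimensional $(\phi^2)^3$ theory with infinitely many components, which also ends at a finite coupling [11]. An effective mass proportional to $1/t$, as found below, is familiar from critical quenches in that limit [12]. Tricritical relaxation has been studied by the renormalization group in [13].

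Sections II–IV recall the model, its statics and its dynamical equations. Section V obtains the asymptotics of the one-time quantities, and Sec. VI those of the two-time functions. Section VII treats the dynamical transition, and Sec. VIII concludes. Three longer arguments are given in the appendices.

## II. Definition of the model

Following [6], write $s_i=s_{1i}$ and $n_i=(s_{1i}s_{2i}+1)/2$, and let $s_1,s_2$ be real fields with $|s_1|^2=|s_2|^2=N$. Set $\sigma=(s_1+s_2)/2$ and $\tau=(s_1-s_2)/2$. The density is $d=|\sigma|^2/N=1-|\tau|^2/N$, and the mean field Hamiltonian is

$$H=-\tfrac12\,\sigma\cdot J\sigma-N\left(\mu d+\tfrac12Kd^2\right).$$

The eigenvalues of $J$ have density $\rho(\lambda)=\sqrt{4-\lambda^2}/2\pi$ on $[-2,2]$. As in [6,7], the limit $N\to\infty$ is taken first. All our statements concern the resulting equations, with $T>0$ and arbitrary real $K,\mu$.

A hat denotes the Laplace transform, $*$ denotes convolution in time, and $f\simeq g$ means $f/g\to1$. The basic kernel is

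$$k(t)=\int d\lambda\,\rho(\lambda)e^{(\lambda-2)t}\le\frac1{\sqrt{4\pi t^3}},$$

and the bound is asymptotically an equality. Its transform $p=\hat k(y)$ is the root of $p+1/p=2+y$ in the unit disk. In particular $\int_0^\infty k=1$.

## III. Equilibrium properties

Define

$$W(d)=\frac T{1-d}-2(1+\mu+Kd),\qquad 
Y(d)=\begin{cases}\dfrac dT+\dfrac Td-2,&d<T,\\[4pt]0,&d\ge T.\end{cases}$$

The saddle point equations of [7] are equivalent to

$$W(d)=Y(d).\tag{3}$$

This equation has finitely many roots in $(0,1)$, which we call stationary densities. A root is paramagnetic (P) if $d<T$ and critical if $d=T$. If $d>T$ it is a spin glass (SG), with overlap $q=d-T$. We call a root stable if $W-Y$, which is twice the derivative of the free energy at fixed density, changes there from negative to positive.

For $T<1$ put $r=T/(1-T)$. The critical line $W(T)=0$ is $\mu=\mu_c=r/2-1-KT$. The tricritical point A is defined by $W(T)=W'(T)=0$, that is,

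$$K=\frac{r(1+r)}2,\qquad \mu=-1+\frac{r(1-r)}2 .$$

Thus $r$ agrees with Eq. (2), and $K<1$ means $r<1$. In the variable $R=d/(1-d)$, at A we have

$$W=\frac{T(R-r)^2}{1+R}\ge0 .\tag{4}$$

For $d<T$ this gives $W/Y=r^2R<r^3$. Hence for $K\le1$ the only stationary density at A is $d=T$.

## IV. Langevin dynamics

In the eigenbasis of $J$ the Langevin equations of [6,7] read

$$\dot\sigma_\lambda=\tfrac12(\lambda-z)\sigma_\lambda+\tfrac12h_\lambda+\xi_\lambda,\qquad
\dot\tau_\lambda=-\tfrac12(z+2\mu+2Kd)\tau_\lambda+\xi'_\lambda .$$

Here $z(t)$ enforces the constraints, $h$ is a field conjugate to $\sigma$, and the independent noises have variance $T\delta(t-t')$. At zero field, $u_\lambda=\langle\sigma_\lambda^2\rangle$ and $v=\langle\tau_\lambda^2\rangle$ obey

$$\dot u_\lambda=(\lambda-z)u_\lambda+T,\qquad \dot v=-(z+2\mu+2Kd)v+T,\qquad d=\int\rho\,u=1-v.\tag{5}$$

The random initial condition is $u_\lambda(0)=d_0\in(0,1]$.

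The constraint gives $z=\int\rho\lambda u-2(\mu+Kd)v+2T$. Positivity of $u$ and $v$ is preserved, so $z$ is bounded. The solution is therefore unique and global, and on bounded time intervals it is continuous in the parameters. Equation (5) also gives $d\ge c$ and $v\ge c\min(t,1)$ for some $c>0$.

Introduce

$$\Omega(t)=\exp\int_0^t(z-2),\qquad D=d\,\Omega,\qquad V=(1-d)\,\Omega .$$

The function called $\Gamma(t)$ in [6,7] is $e^{2t}\Omega(t)$. Integrating Eq. (5), we obtain the equations of [7] in the form

$$d\,\Omega=d_0k+T\,k*\Omega,\qquad \dot V/V=W(d).\tag{6}$$

We shall write $W_t$ for $W(d(t))$. For $t\ge t'$ the correlation and response functions of $\sigma$ are

$$C(t,t')=\frac{d_0\,k\!\left(\frac{t+t'}2\right)+T\int_0^{t'}ds\,k\!\left(\frac{t+t'}2-s\right)\Omega(s)}{\sqrt{\Omega(t)\Omega(t')}},\qquad
G(t,t')=\frac12\,k\!\left(\frac{t-t'}2\right)\sqrt{\frac{\Omega(t')}{\Omega(t)}} .\tag{7}$$

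## V. Computing the function $\Omega$ and the density

### A. Convergence of the density

For $t\ge1$ consider the free energy

$$F=-\frac12\int\rho\,(\lambda u+T\ln u)-\frac T2\ln v-\mu d-\frac K2d^2 .$$

It is bounded below, since $\int\rho\ln u\le\ln d\le0$. Using Eq. (5) and $\dot v=-\dot d$, we find

$$\dot F=-\frac12\left(\int\rho\,\frac{\dot u^2}u+\frac{\dot v^2}v\right)\le-\frac12\dot d^{\,2}.$$

Hence $\dot d$ is square integrable. By Eq. (5), $\ddot d$ is a polynomial in the bounded moments $\int\rho\lambda^nu$, $n\le2$. It is thus bounded, and so $\dot d\to0$.

Let $d(t_n)\to d_*$ along some sequence $t_n\to\infty$, and put $y=W(d_*)$. Since $z-2=W(d)+\dot d/v$, we have $\Omega(t_n-s)/\Omega(t_n)\to e^{-ys}$ uniformly for bounded $s$. Integrating the equation for $u_\lambda$ from $t-L$ to $t$ gives

$$d(t)=T\int_0^Lds\,k(s)\frac{\Omega(t-s)}{\Omega(t)}+\frac{\Omega(t-L)}{\Omega(t)}\int\rho\,e^{(\lambda-2)L}u_\lambda(t-L).$$

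The last integral lies in $[0,1]$. Therefore, for every $L$,

$$0\le d_*-T\int_0^Lk(s)e^{-ys}ds\le e^{-yL}.$$

Letting $L\to\infty$ excludes $y<0$. It gives $d_*\ge T$ if $y=0$, and $d_*=T\hat k(y)$ if $y>0$. In both cases $d_*$ solves Eq. (3). The limit points of $d(t)$ form a connected subset of a finite set. Consequently *$d(t)$ always converges to a stationary density $d_\infty$.*

### B. Paramagnetic, glassy and critical states

If $d_\infty<T$, we have already shown that $\dot\Omega/\Omega\to Y(d_\infty)>0$.

Suppose next that $q=d_\infty-T>0$. Integrating Eq. (6) gives $\int_0^t(d-T)\Omega\le d_0$, so $\Omega$ is integrable. Put $Q=\Omega/k$ and split the convolution at $t/2$, as is usual for kernels with power-law tails [14]:

$$d(t)Q(t)=d_0+T\int_0^{t/2}ds\,\frac{k(t-s)}{k(t)}\left[\Omega(s)+k(s)Q(t-s)\right].$$

The ratio of kernels is bounded, and it tends to $1$ at fixed $s$. If $Q$ were unbounded, at its record times we would have $d_\infty Q\le O(1)+(T+o(1))Q$, which is impossible.

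We may therefore take upper and lower limits. With $A_0=d_0+T\int_0^\infty\Omega$, they give $q\limsup Q\le A_0\le q\liminf Q$. Thus

$$\Omega(t)\simeq\frac{A_0}q\,k(t).\tag{8}$$

In particular $V\to0$. By Eq. (6), *a glassy state can be reached only if $W(d)$ takes negative values.*

It remains to consider $d_\infty=T$, which requires $T<1$. Since $\Omega=D+V$, the first of Eqs. (6) can be solved for $D=RV$:

$$R\,V=d_0\,m+T\,m*V,\qquad \hat m=\frac p{1-Tp}.\tag{9}$$

The Chebyshev polynomials $U_n=U_n(\lambda/2)$ satisfy $\sum_nT^nU_n=(1-T\lambda+T^2)^{-1}$ and $\int\rho\,U_n/(2+y-\lambda)=p^{n+1}$. Hence

$$m(t)=\int d\lambda\,\frac{\rho(\lambda)\,e^{(\lambda-2)t}}{1-T\lambda+T^2}.$$

This kernel is positive and decreasing, and

$$T\int_0^\infty m=r,\qquad Tm(t)\le\frac{r(1+r)}{\sqrt{4\pi t^3}},\tag{10}$$

again with asymptotic equality.

If $W'(T)\ne0$, the nonlinearity in Eq. (9) is a perturbation. We show in App. A that, for either sign of $W'(T)$,

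$$\Omega(t)\simeq c\,t^{-1/2}\quad(c>0),\qquad d(t)-T\simeq-\frac1{2W'(T)\,t}.\tag{11}$$

The only remaining possibility is the point A.

### C. The tricritical point for $K<1$

At A we have $W\ge0$, so $V$ is nondecreasing. Put $\epsilon=r-R$, and set $V=0$ at negative times. Equations (4) and (9) become

$$\epsilon(t)=T\int_0^\infty ds\,m(s)\left[1-\frac{V(t-s)}{V(t)}\right]-\frac{d_0m(t)}{V(t)},\qquad
\frac{\dot V}V=W_t=\frac{T\epsilon^2}{1+r-\epsilon}.\tag{12}$$

The integrand is nonnegative. The range $s>t$ contributes a term of order $t^{-1/2}$, while the subtracted term is $O(t^{-3/2})$. So for every $K>0$ there are $c_1,t_1>0$ such that

$$\epsilon(t)>0,\qquad W_t\ge c_1/t\qquad(t\ge t_1).\tag{13}$$

Now let $K<1$. By Secs. III and V A, $\epsilon\to0$ for every $d_0$, and hence

$$W_t\simeq\frac{r\,\epsilon^2}{(1+r)^2}.\tag{14}$$

For $\alpha>0$, an integration by parts reduces the following integral to a beta function:

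$$\Lambda(\alpha)\equiv\int_0^\infty\frac{dx}{\sqrt{4\pi x^3}}\left[1-(1-x)_+^\alpha\right]=\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+1/2)} .$$

The integral representation of the digamma function gives

$$\frac{\Lambda'(\alpha)}{\Lambda(\alpha)}=\int_0^\infty\frac{e^{-\alpha x}\,dx}{1+e^{x/2}}<\frac1{2\alpha}.$$

Thus $\alpha/\Lambda(\alpha)^2$ increases strictly, from $0$ at $\alpha=0$ to $1$ at infinity. Equation (2) therefore has exactly one positive root $a$ when $r<1$.

We first show that $tW_t$ is bounded. It is bounded on bounded intervals, because $v\ge c\min(t,1)$. Suppose that at some time $\alpha=tW_t=\sup_{s\le t}sW_s$. Then $V(t-s)/V(t)\ge(1-s/t)_+^\alpha$, and Eqs. (10) and (12) give

$$\sqrt t\,\epsilon(t)\le r(1+r)\Lambda(\alpha).$$

If $tW_t$ were unbounded, there would be such times with $t,\alpha\to\infty$. Equation (14) would then give $\alpha/\Lambda(\alpha)^2\le r^3+o(1)$. This is impossible, since the left side tends to $1$ and $r<1$.

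Let $a_-$ and $a_+$ be the lower and upper limits of $tW_t$. We now know that $0<a_-\le a_+<\infty$. For fixed $x\in(0,1)$, all limit points of $V(t-xt)/V(t)$ lie between $(1-x)^{a_+}$ and $(1-x)^{a_-}$.

Put $s=xt$ in Eq. (12) and multiply by $\sqrt t$. The integrand is dominated by a multiple of $x^{-3/2}[1-(1-x)_+^{\bar\alpha}]$, where $\bar\alpha=\sup_t tW_t$. Fatou's lemma, applied in both directions, gives

$$r(1+r)\Lambda(a_-)\le\liminf\sqrt t\,\epsilon\le\limsup\sqrt t\,\epsilon\le r(1+r)\Lambda(a_+).$$

By Eq. (14) this means

$$\frac{a_+}{\Lambda(a_+)^2}\le r^3\le\frac{a_-}{\Lambda(a_-)^2}.$$

Monotonicity forces $a_+\le a\le a_-$, so the three numbers coincide. We have proved that, for every initial density,

$$tW_t\to a,\qquad \frac{\Omega(xt)}{\Omega(t)}\to x^a,\qquad T-d(t)\simeq\frac{T\Lambda(a)}{\sqrt t}.\tag{15}$$

The exponent increases with $K$. Since $\Lambda(0)^2=1/\pi$ and $\Lambda(\alpha)^2=\alpha+1/4+O(1/\alpha)$, we have $a\simeq8K^3/\pi$ for $K\to0$ and $a\simeq1/[8(1-K)]$ for $K\to1$.

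### D. The tricritical point for $K\ge1$

For $r\ge1$, Eq. (2) has no positive root. Both cases are treated in App. B. At $K=1$, where $T=1/2$ and $\mu=-1$, we obtain for every $d_0$

$$W_t\simeq(12t)^{-2/3},\qquad \ln\Omega(t)\simeq\left(\frac{3t}{16}\right)^{1/3},\qquad \frac12-d(t)\simeq(96\,t)^{-1/3}.\tag{16}$$

For $K>1$, a quench to A always ends in a paramagnet with $d_\infty<T$. The paramagnetic behaviour and Eqs. (8), (11), (15) and (16) therefore exhaust all possibilities.

## VI. Equilibrium and nonequilibrium dynamics

We now insert these results in Eq. (7). The field $\tau$ does not contribute to slow relaxation, since its damping rate tends to $T/[2(1-d_\infty)]>0$. We define the ratio $X=TG/\partial_{t'}C$ from the limiting forms of $C$ and $G$. Up to sign, it is the limiting slope of $T$ times the integrated response plotted against the correlation.

### A. Nonglassy and glassy phases

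For $d_\infty<T$, put $y=Y(d_\infty)$. Dominated convergence gives, as $t'\to\infty$,

$$C(t'+s,t')\to T\int_{s/2}^\infty k(x)e^{-yx}dx,\qquad G(t'+s,t')\to\tfrac12k(s/2)e^{-ys/2}.$$

These limits satisfy the fluctuation-dissipation theorem (FDT).

For $d_\infty>T$, let $t\to\infty$ at fixed $\theta=t'/t\in(0,1)$. Since $\Omega$ is integrable, the numerator of $C$ is asymptotic to $A_0k((t+t')/2)$. Hence

$$C\to q\left(\frac{2\sqrt\theta}{1+\theta}\right)^{3/2},\qquad G=O(t^{-3/2}),\qquad X=0 .$$

These forms are known from [2,6,7]. Section V establishes them for every trajectory with such a limit, including those that end at an unstable stationary density.

### B. Critical and tricritical aging

In the cases (11) and (15) we have $\Omega(xt)/\Omega(t)\to x^a$, with $a=-1/2$ in the first. For $x\le1$ the ratio is bounded by a multiple of $x^{-1/2}$, and the term in $d_0$ in Eq. (7) is $o(t^{-1/2})$. Dominated convergence at fixed $\theta$ gives

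$$C\simeq T\sqrt{\frac2{\pi t}}\,\Phi_a(\theta),\qquad G\simeq\frac{\theta^{a/2}}{\sqrt{2\pi t^3(1-\theta)^3}},\qquad
\Phi_a(\theta)=\theta^{-a/2}\int_0^\theta\frac{x^a\,dx}{(1+\theta-2x)^{3/2}}.$$

Thus $X(\theta)=\theta^{a/2}(1-\theta)^{-3/2}/[2\Phi_a'(\theta)]$. Near $\theta=0$, $\Phi_a$ equals $\theta^{1+a/2}/(1+a)$ times an analytic function with value $1$. Therefore

$$X_\infty=\lim_{\theta\to0}X(\theta)=\frac{1+a}{2+a}.\tag{17}$$

At fixed $t'$, Eq. (7) gives $C=t^{-(3+a)/2+o(1)}$.

At ordinary critical states, Eq. (17) gives $1/3$ for every $K$. Along the tricritical line it increases continuously from $1/2$ to $1$. For example, $r^3=2/\pi$ gives exactly $a=1/2$ and $X_\infty=3/5$.

### C. Sub-aging at $K=1$

Let $t_r=(12t')^{2/3}$. By Eq. (16), $\Omega(t'+xt_r)/\Omega(t')\to e^x$ for each real $x$. The ratio is bounded for $x<0$, because $V$ is nondecreasing. For $t=t'+xt_r$ with $x>0$, dominated convergence gives

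$$C\simeq\frac T{\sqrt{4\pi t_r}}\int_{x/2}^\infty s^{-3/2}e^{-s}ds,\qquad G\simeq\frac{e^{-x/2}}{\sqrt{2\pi x^3t_r^3}} .$$

These forms obey FDT. The system nevertheless keeps aging, with a relaxation time that grows as the power $2/3$ of its age.

## VII. The dynamical transition

We finally ask which stationary density is selected. Define $g_n=\Omega\int\rho\,U_nu$, so that $g_0=D$. Since $\lambda U_n=U_{n+1}+U_{n-1}$ and $\int\rho\,U_n=\delta_{n0}$, Eq. (5) becomes

$$\dot g_n=g_{n+1}+g_{n-1}-2g_n+\delta_{n0}\frac Td\,g_0,\qquad g_{-1}=0,\quad g_n(0)=d_0\delta_{n0},\tag{18}$$

$$\frac{\dot R}R=\frac{g_1}{g_0}-2+\frac Td-W(d).\tag{19}$$

For a prescribed $d(t)$, Eq. (18) is linear with nonnegative off-diagonal coefficients, so $g_n\ge0$.

Let $g$ and $\tilde g$ be bounded nonnegative solutions of this linear chain for two prescribed densities $d(t)\le\tilde d(t)$. Following the determinant method of Karlin and McGregor [15], put $\Delta_{jn}=g_j\tilde g_n-g_n\tilde g_j$ for $j<n$. Then

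$$\dot\Delta_{jn}=\sum_\pm(\Delta_{j\pm1,n}+\Delta_{j,n\pm1})-4\Delta_{jn}+\delta_{j0}\left[\frac Td\Delta_{0n}+\left(\frac Td-\frac T{\tilde d}\right)\tilde g_0g_n\right],$$

with $\Delta_{nn}=\Delta_{-1,n}=0$. The operator is bounded, and its off-diagonal coefficients and the source are nonnegative. So if all $\Delta_{jn}\ge0$ at some time, they remain so, and in particular

$$g_1/g_0\le\tilde g_1/\tilde g_0 .\tag{20}$$

Now take two solutions of the full problem with $\mu<\tilde\mu$, $K\le\tilde K$ and $d_0<\tilde d_0<1$. Initially $\Delta=0$. At a first time when $d=\tilde d$, Eqs. (19) and (20) would give $\dot R<\dot{\tilde R}$. This is incompatible with $R$ reaching $\tilde R$ from below. Continuity extends the conclusion to non-strict inequalities. Thus *at every time, $d(t)$ is nondecreasing in $\mu$, $K$ and $d_0$.*

Fix $T<1$. All stationary densities are glassy for large $\mu$, and none is for large $-\mu$. Hence there is a single finite threshold $\mu_d(T,K,d_0)$ such that the final state is glassy for $\mu>\mu_d$ and nonglassy for $\mu<\mu_d$. The threshold is nonincreasing in $K$ and $d_0$.

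When $W-Y$ is increasing, Eq. (3) has only one root, and so $\mu_d=\mu_c$ for all $d_0$. Differentiation shows that this is the case for $2K\le T/(1-T)^2$ if $T\le1/2$, and for $2K\le8T-1/T$ if $T\ge1/2$. All repulsive couplings are included.

Consider instead the first-order region $2K>T/(1-T)^2$. The convex function $W$ has its minimum $2(\mu_s-\mu)$ at $d_s$, where

$$d_s=1-\sqrt{T/2K}>T,\qquad \mu_s=\sqrt{2KT}-K-1 .$$

Here $\mu_s$ is the SG spinodal. For $\mu>\mu_s$, $W$ has at most one zero $d_-<d_s$ and exactly one zero $d_+>d_s$.

The zero $d_-$ decreases strictly with $\mu$. If $d_\infty=d_-$ at some $\mu>\mu_d$, a slightly smaller $\mu$ would give a larger final density, contradicting monotonicity. So $d_\infty=d_+$ for all $\mu>\mu_d$, and the overlap jumps at $\mu_d$ by at least $d_s-T$.

In App. C we prove two further facts. First,

$$\mu_d>\mu_s\qquad\text{for every }d_0\in(0,1].\tag{21}$$

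Since $\mu_d$ is smallest at $d_0=1$, there is an interval of $\mu$ in which a locally stable glass exists but no quench reaches it. Second, at $\mu=\mu_d$ the density converges to a stationary density that is not stable. By continuity in $\mu$, this accounts for the diverging plateaus found numerically in [7].

## VIII. Conclusions

We have classified the long-time dynamics of the spherical frustrated BEG model for arbitrary $K$ and $T>0$. In the glassy phase and at ordinary critical states, the particle interaction leaves the exponents at their $K=0$ values. At the tricritical point it is marginal. The static free energy is cubic in $|d-T|$ along the whole segment $0<K<1$, yet the aging exponent and $X_\infty$ vary continuously according to Eqs. (2) and (17). The segment ends in the sub-aging regime (16).

In the first-order region the dynamics preserves order, which yields a single discontinuous dynamical transition strictly beyond the SG spinodal. Times that grow with $N$, including activated escape from metastable states, lie outside this analysis.

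## Appendix A: Ordinary critical states

Assume $d_\infty=T$ and $W'(T)\ne0$. For large $t$ we can write $R-r=[\gamma+e(t)]W_t$, where $\gamma^{-1}=(1-T)^2W'(T)$ and $e(t)\to0$. Move the time origin to a large $t_0$, and put $V_0=V(t_0)$. Equation (9) becomes

$$\gamma\dot V+rV-T\,m*V=\varphi\equiv B-e\dot V,$$

where, in terms of the unshifted $V$,

$$B(t)=d_0m(t+t_0)+T\int_0^{t_0}m(t+s)V(t_0-s)\,ds>0 .$$

The function $t^{3/2}B$ has a finite limit. Moreover, with $M(s)=\int_s^\infty m$,

$$\frac{\|B\|_1}{V_0}\ge T\int_0^{t_0}M(s)\frac{V(t_0-s)}{V(t_0)}ds\to\infty\qquad(t_0\to\infty).\tag{A1}$$

This follows from Fatou's lemma, since the ratio tends to $1$ and $M$ is not integrable.

Because $W_t\to0$, both $V$ and $\dot V$ grow subexponentially. Hence $\hat V=\hat S\,(\gamma V_0+\hat\varphi)$ for ${\rm Re}\,y>0$, where

$$\hat S(y)=\frac1{\gamma y+r-T\hat m}=\frac{p(1-Tp)}{(1-p)\left[\gamma(1-p)(1-Tp)+rp\right]}.$$

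The roots of the quadratic in brackets have product $1/T>1$. So at most one lies in $|p|\le1$, and it is real and simple. It lies in $(0,1)$, giving a pole at some $y_0>0$, exactly when $\gamma<0$. A root in $(-1,0)$ gives a pole at $y<-4$, and a root at $-1$ gives an integrable singularity at $y=-4$.

Also $\hat S\simeq(1-T)/(r\sqrt y)$ at the origin and $\hat S\simeq1/(\gamma y)$ at infinity. Cauchy's formula around the cut $[-4,0]$ then gives

$$\hat S(y)=\int\frac{\nu(dx)}{y+x}+\frac b{y-y_0}.$$

The last term is absent if $\gamma>0$. The finite signed measure $\nu$ has compact support in $[0,\infty)$, and its density at $0$ is asymptotic to a positive multiple of $x^{-1/2}$.

Define $S(t)=\int e^{-xt}\nu(dx)$ for $t>0$ and $S(t)=-be^{y_0t}$ for $t<0$, with $b=0$ if $\gamma>0$. This function jumps by $1/\gamma$ at the origin. Its derivative away from the origin satisfies, for some $c_S>0$,

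$$|S'(t)|\le\frac{\rm const}{(1+|t|)^{3/2}},\qquad S'(t)\simeq-\frac{c_S}{2t^{3/2}}\ \ (t\to\infty),\qquad \frac1\gamma+\int_{-\infty}^\infty S'=0 .\tag{A2}$$

If $\gamma<0$, analyticity of $\hat V$ at $y_0$ forces $\gamma V_0+\hat\varphi(y_0)=0$. For either sign, inversion gives

$$V=\gamma V_0S+\int_0^\infty S(t-s)\varphi(s)ds,\qquad
\dot V=\gamma V_0S'+\frac\varphi\gamma+\int_0^\infty S'(t-s)\varphi(s)ds.\tag{A3}$$

Consider the norms $\int e^{-\eta t}|f|\,dt$ and $\sup_t\,(1+t)^{3/2}e^{-\eta t}|f|$, with small $\eta>0$. Both are finite for $f=\dot V$. By Eqs. (A2) and (A3), in either norm

$$\|\dot V\|\le c_2\left(V_0+\|B\|+e_0\|\dot V\|\right),$$

where $e_0=\sup|e|$ and $c_2$ is independent of $\eta$ and $t_0$. Choose $t_0$ so that $c_2e_0<1/2$, and let $\eta\to0$. We obtain

$$\|\dot V\|_1\le2c_2(V_0+\|B\|_1),\qquad \dot V=O(t^{-3/2}).$$

It follows that $\varphi$ is integrable, that $t^{3/2}\varphi$ converges, and that $V\to0$.

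Now split the last integral in Eq. (A3) at $s=t/2$. By Eq. (A2), the part $s>t/2$ cancels $\varphi/\gamma$ up to $o(t^{-3/2})$. What remains is

$$t^{3/2}\dot V\to-\tfrac12c_SL_0,\qquad L_0=\gamma V_0+\int_0^\infty\varphi .$$

Finally,

$$L_0\ge\|B\|_1-|\gamma|V_0-2c_2e_0(V_0+\|B\|_1),$$

which is positive for large $t_0$ by Eq. (A1). Hence $V\simeq c_SL_0t^{-1/2}$ and $W_t\simeq-1/(2t)$. This proves Eq. (11).

## Appendix B: The tricritical point for $K\ge1$

Let $w(t)>0$ be a continuous trial function with $w(t_1)<W_{t_1}$, where $t_1$ is as in Eq. (13). Suppose $t>t_1$ is the first time at which $W_t=w(t)$. Equation (13) gives $t\ge c_1/w(t)$. In Eq. (9), the initial term and the times before $t_1$ contribute $O(t^{-3/2})$ to $R$. Therefore

$$R(t)\le T\int_0^{t-t_1}ds\,m(s)\exp\left(-\int_{t-s}^tw\right)+O\!\left(w(t)^{3/2}\right),\tag{B1}$$

with a constant independent of the trial function.

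**The case $K>1$.** Take $w$ to be a small constant. Since $T\hat m(w)=r-r(1+r)\sqrt w+O(w)$, Eq. (B1) gives $\epsilon\ge r(1+r)\sqrt w\,(1+o(1))$. On the other hand, $W_t=w$ means $\epsilon\simeq(1+r)\sqrt{w/r}$. For $r>1$ and small $w$ these are incompatible. So $W_t$ stays above a positive constant, and $d_\infty\neq T$. Since $\epsilon>0$, we conclude that $d_\infty<T$.

**The case $K=1$.** Now $r=1$ and $T=1/2$. For $t\ge t_1$ the second of Eqs. (12) reads $\epsilon=E(W_t)$, with $E$ increasing. We have

$$E(w)=\sqrt{w^2+4w}-w=2\sqrt w-w+O(w^{3/2}),\qquad T\hat m(w)=1-2\sqrt w+3w+O(w^{3/2}).$$

Let $w_\kappa(t)=(\kappa t)^{-2/3}$ and

$$I_\kappa(t)=T\int_0^tds\,m(s)\exp\left(-\int_{t-s}^tw_\kappa\right).$$

Write $w=w_\kappa(t)$, so that $1/t=\kappa w^{3/2}$. The range $s>t/2$ contributes $O(e^{-wt/2})$, which is smaller than any power of $w$. For $s\le t/2$,

$$\exp\left(-\int_{t-s}^tw_\kappa\right)=e^{-ws}\left[1-\frac{ws^2}{3t}+O\!\left(\frac{ws^3+w^2s^4}{t^2}\right)\right].$$

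By Eq. (10), $T\int_0^\infty m\,s^ne^{-ws}ds\simeq\pi^{-1/2}\Gamma(n-\tfrac12)\,w^{1/2-n}$ for $n\ge1$. The error term thus contributes $O(w^{3/2})$, and $I_\kappa=T\hat m(w)-\kappa w/6+o(w)$. Hence

$$1-I_\kappa(t)-E(w_\kappa(t))=\left[\frac{\kappa-12}6+o(1)\right]w_\kappa(t).\tag{B2}$$

For $\kappa<12$, choose $L$ such that (B2) is negative for $t\ge L$. Since $W_t\to0$, we can choose $t_2\ge t_1$ with $W_t<w_\kappa(L)$ for all $t\ge t_2$. A first contact between $W_t$ and $w_\kappa(t-t_2)$ must then have $t-t_2>L$. At that time Eq. (9) gives $R\ge I_\kappa(t-t_2)$, and so $\epsilon<E(W_t)$, a contradiction. Thus $W_t<w_\kappa(t-t_2)$ for all $t>t_2$.

For $\kappa>12$, use the trial function $w_\kappa(t+t_3)$ with $t_3$ large. At a first contact, Eq. (B1) gives $\epsilon\ge1-I_\kappa(t+t_3)-O(w^{3/2})$. By Eq. (B2) this exceeds $E(W_t)$, again a contradiction. Thus $W_t>w_\kappa(t+t_3)$ for all $t\ge t_1$.

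Letting $\kappa\to12$ from both sides gives $W_t\simeq(12t)^{-2/3}$. The rest of Eq. (16) follows from $\dot V/V=W_t$ and $1/2-d\simeq\epsilon/4$.

## Appendix C: Behaviour at the threshold

Fix $d_*\in(0,1)$. Let $m_*$ be the component $n=0$ of the solution of Eq. (18) with constant density $d_*$ and initial data $\delta_{n0}$. As a diagonal element of the exponential of a bounded symmetric operator, $m_*$ is a positive mixture of exponentials. Its transform is $p/(1-Tp/d_*)$, whose rightmost singularity is at $y=Y(d_*)$. Hence $\dot m_*/m_*\to Y(d_*)$. We derive two trapping properties.

(i) Let $W(d_*)<Y(d_*)$. Suppose that $d>d_*$ on $[t_0,t)$ and $d(t)=d_*$. Compare with the constant-density solution started from $\delta_{n0}$ at $t_0$. Its initial determinants with the true solution are $\delta_{j0}\,g_n(t_0)\ge0$. Equations (19) and (20) give

$$\frac{\dot R}R\ge\frac{\dot m_*}{m_*}(t-t_0)-W(d_*).$$

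This is positive once $t-t_0$ exceeds some $L$, which contradicts arrival at $d_*$ from above. So a density that stays above $d_*$ on $[t_0,t_0+L]$ does so forever.

(ii) Let $d_*<T$ and $W(d_*)>Y(d_*)$. Suppose that $d<d_*$ on $[t_0,t)$ and $d(t)=d_*$. The equations (18) with $n\ge1$ give $g_1=k*D$. Using Eq. (6) and $k\le1$,

$$g_1-\frac{d_*}TD=-\frac{d_*d_0}Tk+k*\left[\left(1-\frac{d_*}d\right)D\right]\le\int_0^{t_0}D .$$

Positivity in Eq. (18) gives $D(t)\ge D(t_0)m_*(t-t_0)$, which grows exponentially. Equation (19) then yields $\dot R/R\le Y(d_*)-W(d_*)+o(1)$ as $t-t_0\to\infty$. This is eventually negative. So a density that stays below $d_*$ on a sufficiently long interval $[t_0,t_0+L]$ does so forever.

For fixed $t_0$, the length $L$ can be chosen locally uniformly in $\mu$. By continuity on $[0,t_0+L]$, the property $d_\infty>d_*$ in case (i), and $d_\infty<d_*$ in case (ii), persists under small changes of $\mu$.

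Now let $2K>T/(1-T)^2$. At $\mu=\mu_s$ we have $W\ge0$ and $W(T)>0$, so $d_\infty<T$ by Sec. V B. Choose $d_*\in(d_\infty,T)$ close enough to $T$ that $W(d_*)>Y(d_*)$. By (ii), the final state remains paramagnetic for $\mu$ slightly above $\mu_s$. This proves Eq. (21).

Finally, let $\mu=\mu_d$. If $d_\infty=d_+$, property (i) with $d_*=d_s$ would give a glass for some $\mu<\mu_d$. If $d_\infty$ were a stable paramagnetic root, property (ii) with $d_*$ slightly above it would give a paramagnet for some $\mu>\mu_d$. Both contradict the definition of $\mu_d$. A root at $d=T$ is unstable, since $W'(T)<0$. Hence the limit at the threshold is never stable.

## References

[1] S. Ciuchi and F. de Pasquale, Nucl. Phys. B **300**, 31 (1988).

[2] L. F. Cugliandolo and D. S. Dean, J. Phys. A **28**, 4213 (1995).

[3] G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields **120**, 1 (2001).

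[4] C. Godrèche and J. M. Luck, J. Phys. A **33**, 9141 (2000). The square-root edge corresponds to the three-dimensional spherical ferromagnet.

[5] P. Calabrese and A. Gambassi, J. Phys. A **38**, R133 (2005).

[6] A. Caiazzo, A. Coniglio and M. Nicodemi, Phys. Rev. E **66**, 046101 (2002); cond-mat/0301621.

[7] A. Caiazzo, A. Coniglio and M. Nicodemi, Europhys. Lett. **65**, 256 (2004); cond-mat/0311442.

[8] C. Rainone, U. Ferrari, M. Paoluzzi and L. Leuzzi, arXiv:1506.05351.

[9] V. Lahoche and D. Ousmane Samary, arXiv:2211.07809.

[10] A. Auffinger and R. Biswas, arXiv:2610.38230.

[11] W. A. Bardeen, M. Moshe and M. Bander, Phys. Rev. Lett. **52**, 1188 (1984).

[12] H. K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

[13] H. K. Janssen and K. Oerding, J. Phys. A **27**, 715 (1994).

[14] J. Chover, P. Ney and S. Wainger, J. Analyse Math. **26**, 255 (1973).

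[15] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).
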